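\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\Aut}{{\sf Aut}}
\newcommand{\id}{{\sf id}}
\renewcommand{\Im}{{\sf Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Valiron and Abel equations]{Elementary solutions of the Valiron and Abel equations in the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short, self-contained proofs of the theorems of Arosio and Gumenyuk on the Valiron and Abel equations for holomorphic self-maps of the polydisc. The Valiron equation is solved by summing a geometric series of iterates. No model of the dynamics is involved, and the proof works in every bounded convex domain. The Abel equation is solved by factoring a limit of rescaled iterates through a polydisc of least dimension.
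\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Delta$ be the unit disc and $\H$ the upper half-plane. Two classical theorems compare a fixed-point free holomorphic map $f\colon\Delta\to\Delta$ with an automorphism of $\H$. Let $\lambda_f\in(0,1]$ be the angular derivative of $f$ at its Denjoy--Wolff point. For $\lambda_f<1$, Valiron \cite{Va} constructed a holomorphic $\Theta\colon\Delta\to\H$ with $\Theta\circ f=\Theta/\lambda_f$. For $\lambda_f=1$, Pommerenke \cite{Po} constructed one with $\Theta\circ f=\Theta\pm1$, provided that the Poincar\'e distance between consecutive points of an orbit stays away from zero.

In the unit ball, Valiron's equation was solved under additional hypotheses by Bracci, Gentili and Poggi-Corradini \cite{BGP}, and in general through the canonical semi-models of Arosio and Bracci \cite{AB} and Arosio \cite{Ar}. Semi-models on smooth strongly convex domains are constructed in \cite{AAG}.

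A self-map of the polydisc need not have a Denjoy--Wolff point. Arosio and Gumenyuk \cite{AG} therefore defined $\lambda_f$, hyperbolicity and parabolicity by the speed of the orbits in the Kobayashi distance (see Definition~\ref{types}). Their main results, \cite[Theorems 1.3 and 1.4]{AG}, are the following.

\begin{theorem}\label{valiron}
For every hyperbolic holomorphic map $f\colon\Delta^N\to\Delta^N$ there is a holomorphic function $\Theta\colon\Delta^N\to\H$ such that
$$\Theta\circ f=\frac1{\lambda_f}\,\Theta\qquad\text{and}\qquad\bigcup_{n\ge0}\lambda_f^n\,\Theta(\Delta^N)=\H.$$
\end{theorem}

\begin{theorem}\label{abel}
For every parabolic holomorphic map $f\colon\Delta^N\to\Delta^N$ of non-zero step there are $\alpha\in\{-1,1\}$ and a holomorphic function $\Theta\colon\Delta^N\to\H$ such that
$$\Theta\circ f=\Theta+\alpha\qquad\text{and}\qquad\bigcup_{n\ge0}\big(\Theta(\Delta^N)-n\alpha\big)=\H.$$
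\end{theorem}

The proofs in \cite{AG} have three layers. The theory of \cite{Ar} turns a quotient of the direct limit of the iterates into a complex manifold, biholomorphic to a retract of $\Delta^N$. The theorem of Heath and Suffridge \cite{HS} identifies this retract with a polydisc. The induced automorphism is then put in normal form. The proofs in this note use only textbook facts, such as the theorems of Montel and Schwarz--Pick.

Theorem~\ref{valiron} is proved in Section~\ref{S_Valiron}, where none of the three layers appears. We treat it as a Perron--Frobenius problem for the linear operator $h\mapsto h\circ f$ on the convex cone of holomorphic functions with values in $\H$. Extracting an eigenvector from the blow-up of the resolvent is a classical device in the theory of positive operators, see Kre\u{\i}n and Rutman \cite{KR} and Bonsall \cite{Bo}. The point here is that the spectral radius on this cone is exactly $1/\lambda_f$. The condition on the range of $\Theta$ then follows by lifting to a universal covering.

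Theorem~\ref{abel} is proved in Sections~\ref{S_model} and~\ref{S_Abel}. Here we do use an automorphism of a polydisc, but we obtain it directly by minimizing a dimension, with no direct limits or retracts. Three ingredients of this proof come from earlier work. The rescaling of the iterates and the use of maps converging to the identity are as in \cite{Ar}. The elimination of a variable in Lemma~\ref{rigid} is a form of a theorem of Guo, Huang and Wang \cite{GHW}, who also relied on iteration in one variable (see \cite{Kn} for another proof); we prove what we need. The final average over a cycle of coordinates is taken from \cite{AG}.

Section~\ref{S_canonical} is not needed for the two theorems. It recovers the further assertions of \cite[Theorems 5.6 and 6.2]{AG}, including the factorization of all solutions of the Valiron equation.

\section{Preliminaries}

All maps are holomorphic unless stated otherwise, and $\Delta^0$ is a point. We write $k$ for the Kobayashi distance, which holomorphic maps do not increase. On $\H$ it is induced by $|d\zeta|/\Im\zeta$, so that
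\begin{equation}\label{modulus}
\big|\log|\zeta|-\log|\zeta'|\big|\le k(\zeta,\zeta'),
\end{equation}
with equality when $\zeta,\zeta'\in i\R^+$. On a polydisc, $k$ is the maximum of the distances between corresponding coordinates. Composing a coordinate that attains this maximum with a M\"obius map, we get for any $x,y\in\Delta^N$ a function
\begin{equation}\label{extremal}
h\colon\Delta^N\to\H\quad\text{with}\quad h(x)=i,\quad h(y)=ie^{k(x,y)}.
\end{equation}

Let $f$ be a self-map of a complex manifold. The sequence $k(x,f^n(x))$ is subadditive, so the {\sl divergence rate} \cite{AB}
\begin{equation}\label{rate}
c(f)\coloneqq\lim_{n\to\infty}\frac{k(x,f^n(x))}{n}=\inf_{n\ge1}\frac{k(x,f^n(x))}{n}
\end{equation}
exists. By the triangle inequality it does not depend on $x$. Clearly $c(f^m)=mc(f)$, and
\begin{equation}\label{monotone}
h\circ f=g\circ h\quad\Longrightarrow\quad c(g)\le c(f).
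\end{equation}

\begin{definition}[\cite{AG}]\label{types}
A map $f\colon\Delta^N\to\Delta^N$ is {\sl hyperbolic} if $c(f)>0$, and {\sl parabolic} if $c(f)=0$ and $f$ has no fixed point. In both cases its {\sl dilation} is $\lambda_f\coloneqq e^{-c(f)}$. The map is {\sl of non-zero step} if
$$s(x)\coloneqq\lim_{n\to\infty}k(f^n(x),f^{n+1}(x))>0\quad\text{for all }x\in\Delta^N.$$
\end{definition}

A fixed-point free automorphism $\gamma$ of $\H$ is conjugate to $\zeta\mapsto e^{c(\gamma)}\zeta$ if $c(\gamma)>0$, and to $\zeta\mapsto\zeta\pm1$ if $c(\gamma)=0$. In Section~\ref{S_Abel} we also need Poincar\'e's description of $\Aut(\Delta^q)$ \cite[Section 7.3]{Ru}: each of its elements has the form
\begin{equation}\label{poincare}
z\mapsto\big(\gamma_1(z_{p(1)}),\ldots,\gamma_q(z_{p(q)})\big),
\end{equation}
where $p$ is a permutation and $\gamma_1,\ldots,\gamma_q\in\Aut(\Delta)$.

\section{The Valiron equation}\label{S_Valiron}

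In this section $f\colon\Delta^N\to\Delta^N$ is hyperbolic and $\lambda\coloneqq\lambda_f<1$. Let $\mathcal P$ be the set of holomorphic functions $\Delta^N\to\H$. A {\sl Valiron function} of $f$ is a function $V\in\mathcal P$ with $V\circ f=V/\lambda$. Theorem~\ref{valiron} is the conjunction of the next two propositions.

\begin{proposition}\label{existence}
The map $f$ has a Valiron function.
\end{proposition}

\begin{proof}
For $0<t<\lambda$ and $h\in\mathcal P$ put
$$R_th\coloneqq\sum_{n\ge0}t^n\,h\circ f^n.$$
By \eqref{modulus} we have $|h(f^n(x))|\le|h(0)|\,e^{k(0,f^n(0))+k(0,x)}$. Since $te^{c(f)}<1$, the series converges absolutely and locally uniformly. Thus $R_th\in\mathcal P$, and
\begin{equation}\label{resolvent}
R_th-t\,(R_th)\circ f=h,\qquad R_tR_th=\sum_{n\ge0}(n+1)\,t^n\,h\circ f^n.
\end{equation}
Let $M_t\coloneqq\sup_{h\in\mathcal P}\Im(R_th)(0)/\Im h(0)$. Fix $n$, and take $h$ as in \eqref{extremal} with $x=0$ and $y=f^n(0)$. Keeping only the $n$-th term of the last series and using \eqref{rate}, we get
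$$M_t^2\ge\Im(R_tR_th)(0)\ge(n+1)\,t^ne^{k(0,f^n(0))}\ge(n+1)(t/\lambda)^n.$$
Since $n$ is arbitrary, $M_t\to\infty$ as $t\uparrow\lambda$.

Hence there are $t_j\uparrow\lambda$ and $h_j\in\mathcal P$ such that $\Im h_j(0)\to0$, while $V_j\coloneqq R_{t_j}h_j$ satisfies $\Im V_j(0)=1$. Adding a real constant to $h_j$, we arrange that $V_j(0)=i$. By Montel's theorem we may assume that $V_j\to V\in\mathcal P$. Then \eqref{resolvent} gives
$$h_j\to b\coloneqq V-\lambda\,V\circ f.$$
Since $\Im b\ge0$ and $\Im b(0)=0$, the holomorphic function $b$ is a real constant. Therefore $V-b/(1-\lambda)$ is a Valiron function.
\end{proof}

\begin{proposition}\label{range}
Every Valiron function $V$ of $f$ satisfies $\bigcup_{n\ge0}\lambda^nV(\Delta^N)=\H$.
\end{proposition}

\begin{proof}
The function $V$ is non-constant and $V(\Delta^N)\subset\lambda V(\Delta^N)$. So the union is a domain $\Omega\subset\H$ with $\lambda\Omega=\Omega$. Let $\pi\colon\H\to\Omega$ be its universal covering, and lift $V$ to $W\colon\Delta^N\to\H$. Lift the automorphism $\zeta\mapsto\zeta/\lambda$ of $\Omega$ to the automorphism $\gamma$ of $\H$ that sends $W(0)$ to $W(f(0))$. By uniqueness of lifts,
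$$W\circ f=\gamma\circ W,\qquad\pi\circ\gamma=\pi/\lambda.$$

Now regard $\pi$ as a self-map of $\H$. The automorphism $\zeta\mapsto\zeta/\lambda$ of $\H$ has divergence rate $c(f)$, so two applications of \eqref{monotone} give $c(\gamma)=c(f)>0$. For $\zeta$ on the axis of $\gamma$, it follows from \eqref{modulus} that
$$k\big(\pi(\zeta),\pi(\gamma(\zeta))\big)=k\big(\pi(\zeta),\pi(\zeta)/\lambda\big)\ge c(f)=k(\zeta,\gamma(\zeta)).$$
By the equality case of the Schwarz--Pick lemma, $\pi\in\Aut(\H)$. Thus $\Omega=\H$.
\end{proof}

\begin{remark}
We used only two properties of the polydisc: it is simply connected, and it satisfies \eqref{extremal}. Every bounded convex domain has both, because its Carath\'eodory and Kobayashi distances agree by Lempert's theorem \cite{Le}. So Theorem~\ref{valiron} holds, with the same proof, for every self-map $f$ with $c(f)>0$ of a bounded convex domain.
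\end{remark}

\section{A semi-model of least dimension}\label{S_model}

\begin{definition}
For $g\colon\Delta^N\to\Delta^p$ and $h\colon\Delta^N\to\Delta^r$, write $h\prec g$ if $h=H\circ g$ for some holomorphic $H\colon\Delta^p\to\Delta^r$. Write $h\sim g$ if $h\prec g\prec h$. We call $g$ {\sl minimal} if there is no $h\sim g$ with $r<p$.
\end{definition}

The relation $\prec$ is transitive, and it is preserved when both maps are precomposed with a self-map of $\Delta^N$. It also passes to limits.

\begin{lemma}\label{closed}
Let $g_n,g\colon\Delta^N\to\Delta^p$ and $h_n,h\colon\Delta^N\to\Delta^r$, with $g_n\to g$ and $h_n\to h$ pointwise. If $h_n=H_n\circ g_n$ with $H_n\colon\Delta^p\to\Delta^r$, then a subsequence of $(H_n)$ converges locally uniformly to a map $H\colon\Delta^p\to\Delta^r$ with $h=H\circ g$. In particular, $h\prec g$.
\end{lemma}

\begin{proof}
Montel's theorem gives a limit $H$ with values in the closed polydisc, and $H\circ g=h$. Since $H$ takes some value in $\Delta^r$, by the maximum principle all its values lie there.
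\end{proof}

\begin{lemma}\label{rigid}
Let $\ell\colon\Delta^N\to\Delta^q$ be minimal. If $\Psi\colon\Delta^q\to\Delta^q$ satisfies $\Psi\circ\ell=\ell$, then $\Psi=\id$.
\end{lemma}

\begin{proof}
We may assume $q\ge1$. Use coordinates $(z,w)\in\Delta^{q-1}\times\Delta$ and write $\ell=(\ell',u)$. By symmetry, it suffices to show that the last component $F$ of $\Psi$ equals $w$. Put $G\coloneqq(w+F)/2$. For each $x$, the self-map $G(\ell'(x),\cdot)$ of $\Delta$ fixes $u(x)$.

Suppose that this fixed point is attracting for every $x$. Then, by the Schwarz lemma, the functions $u_0\coloneqq0$, $u_{n+1}\coloneqq G(\ell',u_n)$ converge pointwise to $u$. By induction $u_n\prec\ell'$, so $u\prec\ell'$ by Lemma~\ref{closed}. This gives $\ell\sim\ell'$, contrary to minimality.

Hence $|1+\partial_wF|\ge2$ at some point $(z_0,w_0)=\ell(x)$. As $F(z_0,\cdot)$ fixes $w_0$, the Schwarz lemma forces $\partial_wF(z_0,w_0)=1$ and $F(z_0,\cdot)=\id$. The function $z\mapsto\partial_wF(z,0)$ has modulus at most $1$ and equals $1$ at $z_0$, so it is identically $1$. By the Schwarz--Pick lemma, $F(z,\cdot)=\id$ for every $z$.
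\end{proof}

\begin{proposition}\label{model}
For every $f\colon\Delta^N\to\Delta^N$ there are $q\in\{0,\ldots,N\}$, a map $\ell\colon\Delta^N\to\Delta^q$ and $\tau\in\Aut(\Delta^q)$ such that
\begin{itemize}
\item[(i)] $\ell\circ f=\tau\circ\ell$;
\item[(ii)] $k(\ell(x),\ell(y))=\lim_{n\to\infty}k(f^n(x),f^n(y))$ for all $x,y\in\Delta^N$;
\item[(iii)] $\bigcup_{n\ge0}\tau^{-n}(\ell(\Delta^N))=\Delta^q$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $B_n\in\Aut(\Delta^N)$ with $B_n(0)=f^n(0)$. The maps $L_n\coloneqq B_n^{-1}\circ f^n$ fix $0$, so a subsequence converges to a self-map $L$ of $\Delta^N$. From now on, indices run through this subsequence. Since $L_n\sim f^n$, we have
$$L_m\prec L_n\circ f\prec L_n\quad\text{for }m>n.$$
Letting first $m$ and then $n$ tend to infinity, we obtain $L\sim L\circ f$ from Lemma~\ref{closed}.

Choose $\ell\colon\Delta^N\to\Delta^q$ with $\ell\sim L$ and $q$ as small as possible. Then $\ell\sim\ell\circ f$, and both maps are minimal. Write $\ell\circ f=\tau\circ\ell$ and $\ell=\sigma\circ\ell\circ f$. Lemma~\ref{rigid}, applied to $\ell$ and to $\ell\circ f$, gives $\sigma\circ\tau=\id$ and $\tau\circ\sigma=\id$. This proves (i), with $\tau\in\Aut(\Delta^q)$.

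Since $\ell\sim L$, we have $k(\ell(x),\ell(y))=k(L(x),L(y))$. This proves (ii), because the sequence $k(f^n(x),f^n(y))=k(L_n(x),L_n(y))$ is non-increasing.

For (iii), write $L=P\circ\ell$ and put $\psi_n\coloneqq\tau^{-n}\circ\ell\circ B_n$, so that $\psi_n\circ L_n=\ell$. By Lemma~\ref{closed}, along a further subsequence $\psi_n\to\psi$ with $\psi\circ P\circ\ell=\ell$. By Lemma~\ref{rigid}, therefore,
\begin{equation}\label{toidentity}
\psi_n\circ P\to\id\quad\text{locally uniformly on }\Delta^q.
\end{equation}
Let $K\subset\Delta^q$ be a closed ball centred at a given point $a$. For large $n$ the map $z\mapsto a+z-\psi_n(P(z))$ sends $K$ into $K$, so it has a fixed point by Brouwer's theorem. Thus $a\in\psi_n(P(K))\subset\tau^{-n}(\ell(\Delta^N))$.
\end{proof}

\section{The Abel equation}\label{S_Abel}

\begin{proof}[Proof of Theorem~\ref{abel}]
Take $\ell$ and $\tau$ from Proposition~\ref{model}. A fixed point of $\tau$ would be of the form $\ell(x)$ by (iii), and then $s(x)=0$ by (i) and (ii). So $\tau$ has no fixed point, and in particular $q\ge1$.

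Write $\tau$ as in \eqref{poincare}. The system $z_j=\gamma_j(z_{p(j)})$ for a fixed point splits according to the cycles of $p$. The equations of a cycle $j,p(j),\ldots,p^{m-1}(j)$ have a solution if
$$\Gamma\coloneqq\gamma_j\circ\gamma_{p(j)}\circ\cdots\circ\gamma_{p^{m-1}(j)}$$
has a fixed point in $\Delta$. Hence we can choose a cycle for which it has none. The $j$-th component of $\tau^m(z)$ is $\Gamma(z_j)$, so $\ell_j\circ f^m=\Gamma\circ\ell_j$, and \eqref{monotone} gives $c(\Gamma)\le mc(f)=0$. Thus there are $\alpha\in\{-1,1\}$ and a biholomorphism $g\colon\Delta\to\H$ with $g\circ\Gamma=g+m\alpha$. Put
$$u(z)\coloneqq g(z_j),\qquad A\coloneqq\frac1m\sum_{r=0}^{m-1}u\circ\tau^r.$$
Then $A\circ\tau-A=(u\circ\tau^m-u)/m=\alpha$. The $m$ summands depend on $m$ different coordinates and each has range $\H$, so $A(\Delta^q)=\H$. Consequently $\Theta\coloneqq A\circ\ell$ satisfies $\Theta\circ f=\Theta+\alpha$, and by (iii)
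$$\bigcup_{n\ge0}\big(\Theta(\Delta^N)-n\alpha\big)=\bigcup_{n\ge0}A\big(\tau^{-n}(\ell(\Delta^N))\big)=\H.\qedhere$$
\end{proof}

\section{The space of solutions}\label{S_canonical}

We finish by checking that the triple $(\Delta^q,\ell,\tau)$ of Proposition~\ref{model} has the universal property that defines the canonical Kobayashi hyperbolic semi-model. The verification follows \cite{Ar}.

\begin{proposition}\label{universal}
We have $c(\tau)=c(f)$. Moreover, let $\Lambda$ be a Kobayashi hyperbolic manifold, and suppose that $h\colon\Delta^N\to\Lambda$ and $\varphi\in\Aut(\Lambda)$ satisfy $h\circ f=\varphi\circ h$. Then $h=\eta\circ\ell$ for a holomorphic map $\eta\colon\Delta^q\to\Lambda$ with $\eta\circ\tau=\varphi\circ\eta$.
\end{proposition}

\begin{proof}
By (i), (ii) and \eqref{rate},
$$k\big(\ell(x),\tau^m(\ell(x))\big)=\lim_{n\to\infty}k(f^n(x),f^{n+m}(x))\ge mc(f).$$
So $c(\tau)\ge c(f)$, and \eqref{monotone} gives the reverse inequality.

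Since $\varphi$ is an isometry, $k(h(x),h(y))\le k(f^n(x),f^n(y))$ for all $n$. By (ii), $h$ is constant on the fibres of $\ell$. By (i) and (iii), the formula $\eta(\tau^{-n}(\ell(x)))\coloneqq\varphi^{-n}(h(x))$ therefore defines a map of sets $\eta\colon\Delta^q\to\Lambda$ satisfying both identities. The composition $\eta\circ\psi_n\circ P=\varphi^{-n}\circ h\circ B_n\circ P$ is holomorphic. By \eqref{toidentity} and the argument after it, any given $a\in\Delta^q$ is, for large $n$, the image under $\psi_n\circ P$ of a point where the Jacobian is non-zero. Hence $\eta$ is holomorphic near $a$.
\end{proof}

\begin{remark}
If $f$ is hyperbolic, then so is $\tau$, with the same dilation. Taking $\Lambda=\H$ and $\varphi(\zeta)=\zeta/\lambda_f$, we see that the Valiron functions of $f$ are exactly the compositions $\eta\circ\ell$ with $\eta$ a Valiron function of $\tau$. Together with Proposition~\ref{range}, this is \cite[Theorem 5.6]{AG}. (The explicit list of the Valiron functions of an automorphism is a separate result, \cite[Theorem 5.4]{AG}, which we neither use nor reprove.) If $f$ is parabolic of non-zero step, then $c(\tau)=0$ and $\tau$ has no fixed point, so $\tau$ is parabolic. Together with Theorem~\ref{abel}, this is \cite[Theorem 6.2]{AG}.
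\end{remark}

\begin{thebibliography}{99}

\bibitem{AAG} A. Altavilla, L. Arosio, L. Guerini, \emph{Canonical models on strongly convex domains via the squeezing function}, arXiv:2002.05399.

\bibitem{Ar} L. Arosio, \emph{Canonical models for the forward and backward iteration of holomorphic maps}, J. Geom. Anal. \textbf{27} (2017), 1178--1210.

\bibitem{AB} L. Arosio, F. Bracci, \emph{Canonical models for holomorphic iteration}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3305--3339.

\bibitem{AG} L. Arosio, P. Gumenyuk, \emph{Valiron and Abel equations for holomorphic self-maps of the polydisc}, Internat. J. Math. \textbf{27} (2016). Theorem numbers refer to arXiv:1509.04169.

\bibitem{Bo} F. F. Bonsall, \emph{Positive operators compact in an auxiliary topology}, Pacific J. Math. \textbf{10} (1960), 1131--1138.

\bibitem{BGP} F. Bracci, G. Gentili, P. Poggi-Corradini, \emph{Valiron's construction in higher dimension}, Rev. Mat. Iberoam. \textbf{26} (2010), 57--76.

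\bibitem{GHW} K. Guo, H. Huang, K. Wang, \emph{Retracts in polydisk and analytic varieties with the $H^\infty$-extension property}, J. Geom. Anal. \textbf{18} (2008), 148--171.

\bibitem{HS} L. F. Heath, T. J. Suffridge, \emph{Holomorphic retracts in complex $n$-space}, Illinois J. Math. \textbf{25} (1981), 125--135.

\bibitem{Kn} G. Knese, \emph{A refined Agler decomposition and geometric applications}, arXiv:1009.4922.

\bibitem{KR} M. G. Kre\u{\i}n, M. A. Rutman, \emph{Linear operators leaving invariant a cone in a Banach space}, Uspekhi Mat. Nauk \textbf{3} (1948), no.~1, 3--95.

\bibitem{Le} L. Lempert, \emph{Holomorphic retracts and intrinsic metrics in convex domains}, Anal. Math. \textbf{8} (1982), 257--261.

\bibitem{Po} Ch. Pommerenke, \emph{On the iteration of analytic functions in a halfplane, I}, J. London Math. Soc. (2) \textbf{19} (1979), 439--447.

\bibitem{Ru} W. Rudin, \emph{Function theory in polydiscs}, Benjamin, New York, 1969.

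\bibitem{Va} G. Valiron, \emph{Sur l'it\'eration des fonctions holomorphes dans un demi-plan}, Bull. Sci. Math. \textbf{55} (1931), 105--128.

\end{thebibliography}
\end{document}
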